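\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{automata}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\aut}{\mathcal{P}}
\newcommand{\daut}{\mathcal{D}}
\newcommand{\qup}{q_{\uparrow}}
\newcommand{\qdown}{q_{\downarrow}}

\title{One Swap Shows That History-deterministic\\
Pushdown Automata Are Expressive and Succinct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the expressiveness and succinctness theorems of Guha,
Jecker, Lehtinen, and Zimmermann for history-deterministic pushdown automata
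(HD-PDA) over finite words. These theorems place HD-PDA strictly between
deterministic pushdown automata (DPDA) and nondeterministic ones (PDA), with an
exponential gap in size on the first side and a double-exponential gap on the
second.

All four lower bounds come from one pigeonhole lemma, in which two runs swap
their tails. The proof works directly from the definitions and needs no grammars,
no pumping lemma, and no complementation of DPDA.

Combined with a textbook fact about Turing machines, the same argument shows that
the gap between PDA and HD-PDA has no computable bound, even for regular
languages.
\end{abstract}

\section{Introduction}

A pushdown automaton that may guess can do more than one that may not, and can do
it with far fewer states~\cite{Val76,Har80}. History-determinism~\cite{HP06,Col09}
allows only those guesses that can be made correctly without seeing the rest of
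the input. Lehtinen and Zimmermann~\cite{LZ22} brought this restriction to
pushdown automata over infinite words, where it keeps universality and games
decidable.

Guha, Jecker, Lehtinen, and Zimmermann~\cite{GJLZ24} then showed that the
restriction gives a new model already over finite words. Their main result has
two parts, Theorems~4.1 and~5.1 of their paper. First, the languages of HD-PDA lie
strictly between those of DPDA and those of PDA. Second, passing from HD-PDA to
DPDA can cost an exponential in size, and passing from PDA to HD-PDA a double
exponential.

This amounts to four lower bounds, and each has its own proof in~\cite{GJLZ24}.
The first complements a DPDA and applies the pumping lemma. The second builds a
PDA from two copies of an HD-PDA and applies the pumping lemma again. The third
complements a DPDA, converts it into a grammar, and counts vertices in a derivation
tree. The fourth swaps the tails of two infinite runs.

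Here, we prove both parts in full and show that the swap is the only argument
needed. Every infinite run has arbitrarily late positions after which the stack
never gets lower. From such a position on, the automaton sees nothing of its past
except the state and the top stack symbol. So a large set of infinite words whose
tails cannot be swapped forces a large automaton. We call such a set a fooling
set. The table lists the four that we use.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
 & Expressiveness & Succinctness\\
\hline
HD-PDA versus DPDA & $a^{n-1}\$\,(a^nb^n)^\omega$, \ $n\ge1$
 & $(u\$)^\omega$, \ $|u|=n$\\
PDA versus HD-PDA & $u\$\,(u^R\$)^\omega$, \ all $u$
 & $u\$\,(u^R\$)^\omega$, \ $|u|\le 2^n$\\
\hline
\end{tabular}
\end{center}
Each is verified in a few lines, and the two in the last row are verified
together. The automata become simpler too: the two binary-counter constructions
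of~\cite{GJLZ24} give way to an automaton that pops $n$ symbols and one that
repeatedly doubles a symbol.

As a by-product, no computable function bounds the gap between PDA and HD-PDA. It
was known that at least one of the two gaps is noncomputable, and the question of
which is left open in~\cite{GJLZ24,BL25}. This by-product is the only place where
we rely on a cited result.

\paragraph{Structure of the paper}
Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:hd} recalls
history-determinism and proves the fooling set lemma. We apply the lemma to
expressiveness in Section~\ref{sec:expr} and to succinctness in
Section~\ref{sec:succ}. Section~\ref{sec:conc} lists two open questions.

\paragraph{Related work}
The swap itself is not new. Guha et al.~\cite[Section~5]{GJLZ24} apply it to
periodic words to obtain their double-exponential gap, and Lemma~\ref{lem:fool}
below is a general form of their argument. Positions of minimal stack height are a
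classical tool for DPDA. Lehtinen and Zimmermann~\cite{LZ22} use them for their
separations over infinite words, one of which is based on palindromes. Fooling
sets come from lower bounds for finite automata~\cite{Bir92,GS96}.

Three ideas in our automata are also taken from~\cite{GJLZ24}: reading each letter
late to remove trailing $\epsilon$-transitions, letting the resolver choose the
larger of two stored numbers, and letting it search the stack for an error. Counting
by doubling is standard, and the use of invalid computations for noncomputable
gaps goes back to Meyer and Fischer~\cite{MF71}. Our contribution is a choice of
languages for which the swap does all the work.

More recently, Bedi and Lehtinen~\cite{BL25} refined the picture with explorable
PDA, which may follow several runs at once. Their separations in expressiveness
extend the two-copy construction and pumping argument of~\cite{GJLZ24}. They also
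obtain a noncomputable gap, between DPDA and $2$-explorable PDA.

\section{Preliminaries}\label{sec:prel}

We write $\epsilon$ for the empty word, $u^R$ for the reversal of $u$, and
$\Sigma^\omega$ for the set of infinite words over $\Sigma$. For a language
$L\subseteq\Sigma^*$, let
\[
\lim L=\{\alpha\in\Sigma^\omega\mid
  \text{infinitely many prefixes of $\alpha$ are in $L$}\}.
\]

\subsection{Pushdown automata}

Our conventions are those of~\cite{GJLZ24}. A PDA
$\aut=(Q,\Sigma,\Gamma,q_I,\Delta,F)$ has states $Q$, input alphabet $\Sigma$,
stack alphabet $\Gamma$, initial state $q_I$, transitions $\Delta$, and final states
$F$. Its stack holds a word in $\bot\Gamma^*$ with the top on the right, where
$\bot\notin\Gamma$ marks the bottom. A transition $(q,X,c,q',\gamma)$, drawn with
the label $c,X\mid\gamma$, leads from $q$ to $q'$, reads
$c\in\Sigma\cup\{\epsilon\}$, and replaces the top symbol $X$ by a word $\gamma$ of
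length at most two. The marker $\bot$ is never removed or written elsewhere.

Runs start in state $q_I$ with stack $\bot$. A run is \emph{on} a finite or
infinite word if that word is exactly what it reads. A finite run is
\emph{accepting} if its last state is final, and $L(\aut)$ is the set of words with
an accepting run.

The \emph{mode} of a configuration is the pair of its state and its top stack
symbol. The \emph{size} of $\aut$ is $|Q|+|\Gamma|$. Thus a PDA of size $s$ has
$|Q|(|\Gamma|+1)\le s^2$ modes.

A PDA is a DPDA if, for each mode and each letter $c$, at most one enabled
transition reads $c$ or $\epsilon$. In a DPDA, of any two runs on prefixes of the
same word, one extends the other. The languages of PDA and of DPDA form the classes
CFL and DCFL.

\section{History-deterministic Pushdown Automata}\label{sec:hd}

A function $r\colon\Delta^*\times\Sigma\to\Delta$ builds a run on an input $w$ as
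follows. As long as some letter of $w$ is unread, apply $r$ to the transitions
taken so far and the first unread letter, and take the transition it returns. We
call $r$ a \emph{resolver} if this yields an accepting run on every
$w\in L(\aut)$. An HD-PDA is a PDA with a resolver, and HD-CFL is the class of
languages of HD-PDA. Note that if $w$ and $ww'$ are both accepted, then the run
that $r$ builds on $ww'$ extends the one it builds on $w$.

A resolver stops at the last letter, while a DPDA may need further
$\epsilon$-transitions to accept. The first inclusion below therefore needs an
argument. We use the construction from~\cite[Section~3]{GJLZ24}.

\begin{lem}\label{lem:incl}
$\textup{DCFL}\subseteq\textup{HD-CFL}\subseteq\textup{CFL}$.
\end{lem}

\begin{proof}
The second inclusion holds by definition. Given a DPDA $\daut$, let $\aut$ simulate
$\daut$ with room in its state for one pending letter. It may take an
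$\epsilon$-transition of $\daut$ at any time. If no letter is pending, it may take
a $c$-transition of $\daut$ without reading, which makes $c$ pending. If $c$ is
pending, it may read $c$, after which no letter is pending. A state is final if it
is final in $\daut$ and no letter is pending. The simulation starts with an
$\epsilon$-transition from a fresh initial state, which is final if and only if
$\epsilon\in L(\daut)$. Then $L(\aut)\subseteq L(\daut)$.

Suppose that $\aut$ has read $w$ and simulated a run of $\daut$ on $w$, and that
the next letter is $c$. By determinism, every run of $\daut$ on $wc$ extends the
simulated one. The resolver selects such a run, an accepting one if possible,
simulates the rest of it, and reads $c$. This accepts every word of $L(\daut)$.
\end{proof}

We now come to the lemma behind all our lower bounds. It concerns infinite words
with a designated finite prefix, called the \emph{head}. We write $x\cdot y^\omega$
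for the word $xy^\omega$ with head $x$. A \emph{cut} of such a word is a
factorisation $z\beta$ in which $z$ is finite and begins with the head.

\begin{defi}
A \emph{fooling set} for $S\subseteq\Sigma^\omega$ is a set of words of $S$, each
with a head, such that for any cuts $z\beta$ and $z'\beta'$ of two distinct members,
$z\beta'\notin S$ or $z'\beta\notin S$.
\end{defi}

\begin{lem}\label{lem:fool}
Let $\aut$ be a PDA with $\mu$ modes, and let $L=L(\aut)$.
\begin{enumerate}
\item If $\aut$ is an HD-PDA, every fooling set for $\lim L$ has at most $\mu$
members.
\item If $\aut$ is a DPDA, every fooling set for $\Sigma^\omega\setminus\lim L$ has
at most $\mu+1$ members.
\end{enumerate}
\end{lem}

\begin{proof}
Call a run on an infinite word \emph{good} if it visits final states infinitely
often. A word with a good run is in $\lim L$.

Given a run $\rho$ on a word with a head, consider the positions at which the head
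has been read, and mark one whose stack is lowest. The mark determines a cut
$z\beta$. The tail of $\rho$ after the mark never inspects the stack below the
symbol that was on top at the mark. Hence it can be executed from any configuration
with the same mode. So suppose that the marks of two runs $\rho$ and $\rho'$, with
cuts $z\beta$ and $z'\beta'$, have the same mode. Swapping the tails gives runs on
$z\beta'$ and $z'\beta$. Both are good if $\rho$ and $\rho'$ are, and neither is
good if neither $\rho$ nor $\rho'$ is.

(1) Let $\alpha$ be a member of the fooling set. The resolver's accepting runs on
the infinitely many prefixes of $\alpha$ in $L$ extend one another, so together
they form a good run on $\alpha$. If the marks for two members had the same mode,
both swapped words would be in $\lim L$. Hence the modes are distinct.

(2) At most one member has a finite prefix on which there is no run: cutting two
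such members after these prefixes would give two swapped words outside $\lim L$.
By determinism, every other member has a run, and a word that has a run is in
$\lim L$ if and only if that run is good. So the runs on these members are not
good. If two of their marks had the same mode, both swapped words would be outside
$\lim L$. Hence these modes are distinct.
\end{proof}

\section{Expressiveness}\label{sec:expr}

In this section we prove the first of the two theorems of Guha et al.

\begin{thm}\label{thm:expr}
$\textup{DCFL}\subsetneq\textup{HD-CFL}\subsetneq\textup{CFL}$.
\end{thm}

By Lemma~\ref{lem:incl}, only strictness remains. We begin with the first
inclusion, over the alphabet $\Sigma=\{a,b,\$\}$. The \emph{height} $h(v)$ of
$v\in\{a,b\}^*$ is its number of $a$'s minus its number of $b$'s. Call $v$
\emph{admissible} if it ends with $a$ and has no prefix of negative height. Put
$x_n=a^{n-1}\$$, a word of length $n$, and let
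\[
E=\{x_n\,v\,b^k a\,w \mid n\ge1,\ v\text{ admissible},\
      1\le k<\max(n,h(v)),\ w\in\Sigma^*\}.
\]
In words, some descent is shorter than $n$ or stops above height zero.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,>=stealth]
\tikzset{every state/.style={minimum size=24}}
\node[state] (i) at (0,0) {$q_I$};
\node[state] (d) at (3.6,0) {$\qdown$};
\node[state] (u) at (8.2,0) {$\qup$};
\node[state] (e) at (8.2,-2.6) {$q_e$};
\node[state,fill=lightgray] (f) at (0,-2.6) {$f$};
\path[->]
(-1,0) edge (i)
(i) edge[loop above] node {$a,X\mid Xa$} ()
(i) edge node[above] {$\$,X\mid X\$$} (d)
(d) edge[loop above] node {$b,a\mid\epsilon$} ()
(d) edge[bend left=12] node[above] {$a,\$\mid\$a$} (u)
(d) edge node[below right] {$a,a\mid a$} (f)
(u) edge[loop above] node {$a,a\mid aa$} ()
(u) edge[bend left=12] node[below,pos=.4] {$b,a\mid\epsilon$} (d)
(u) edge node[right] {$\epsilon,a\mid\epsilon$} (e)
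(e) edge[loop right] node {$\epsilon,a\mid\epsilon$} ()
(e) edge[bend left=15] node[below left,pos=.3] {$b,\$\mid\epsilon$} (d)
(f) edge[loop left] node {$c,X\mid X$} ();
\end{tikzpicture}
\caption{An HD-PDA for $E$ with final state $f$. Here $c$ ranges over all letters
and $X$ over all stack symbols, including $\bot$.}
\label{fig:E}
\end{figure}

\begin{lem}\label{lem:Ehd}
$E\in\textup{HD-CFL}$.
\end{lem}

\begin{proof}
Consider the PDA in Figure~\ref{fig:E}. Whenever it is in $\qup$, it has read a word
$x_nv$ with $v$ admissible, and its stack is $\bot x_na^{h(v)}$. From there it can
process a factor $b^ka$ with $k\ge1$ in two ways.
\begin{itemize}
\item It can pop $k$ of the $h(v)$ topmost $a$'s. It then reaches $f$ if $k<h(v)$,
returns to $\qup$ if $k=h(v)$, and is stuck otherwise.
\item It can erase these $a$'s through $q_e$ and pop $k$ of the $n$ symbols of
$x_n$. It then reaches $f$ if $k<n$, and is stuck otherwise.
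\end{itemize}
Every accepting run goes from $\qup$ to $f$ in one of these ways, so every accepted
word is in $E$.

This is the only choice to be made, and the resolver erases if and only if
$h(v)<n$. Given a word of $E$, let $x_nvb^ka$ be its shortest prefix in $E$, written
as in the definition. Consider a maximal block $b^j$ inside $v$, starting at height
$i$. Admissibility gives $i\ge j$, and minimality of the prefix gives
$j\ge\max(n,i)$. So $i=j\ge n$: the resolver does not erase, and the run returns to
$\qup$. Hence the run is in $\qup$ after $x_nv$. There the resolver selects the
larger of $n$ and $h(v)$, which exceeds $k$, and reaches $f$.
\end{proof}

\begin{lem}\label{lem:Edet}
$E\notin\textup{DCFL}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:fool}(2), it suffices to show that the infinitely many words
$x_n\cdot(a^nb^n)^\omega$, for $n\ge1$, form a fooling set for
$\Sigma^\omega\setminus\lim E$. They have no prefix in $E$, since every descent
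starts at height $n$ and has length $n$.

Take cuts $(x_nv)\beta$ and $(x_mv')\beta'$ of two of them, where $n\ne m$, and let
$d=h(v)-h(v')$. By symmetry, assume that $d>0$, or that $d=0$ and $n>m$. After the
cut, the heights in $v\beta'$ are those in $v'\beta'$ raised by $d$. So $v\beta'$
has no prefix of negative height, and it has a prefix $yb^ma$ with $y$ admissible
and $h(y)=m+d$. As $m<\max(n,m+d)$, the word $x_nyb^ma$ and all its extensions are
in $E$. Thus $x_nv\beta'\in\lim E$.
\end{proof}

For the second inclusion, we use a family of languages that will also serve in the
next section. Let $A$ be an alphabet not containing $\$$, let $\Sigma=A\cup\{\$\}$,
and for $C\subseteq A^*$ define
\[
M_C=C\$\Sigma^*\ \cup\ \{u\$w\$u^R\$\mid u\in A^*,\ w\in\Sigma^*\}.
\]
So the last block must mirror the first one, unless the first one is in $C$.

\begin{lem}\label{lem:mirror}
Let $C\subseteq A^*$.
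\begin{enumerate}
\item A PDA of size $s$ for $C$ yields, effectively, a PDA of size $s+|A|+O(1)$ for
$M_C$.
\item If $A^*\setminus C$ is finite, then $M_C$ is regular.
\item Every HD-PDA for $M_C$ has at least $|A^*\setminus C|$ modes.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The PDA starts by guessing one of the two parts of the union. For the first, it
runs the PDA for $C$ and moves on $\$$ from a final state of that PDA to an
accepting sink. For the second, it pushes $u$, skips $\$w\$$, pops the stack while
matching it against the input, and reads the last $\$$ on $\bot$.

(2) The language $C$ is regular, and $M_C$ is the union of $C\$\Sigma^*$ and the
finitely many regular languages $u\$\Sigma^*\$u^R\$$ with $u\notin C$.

(3) By Lemma~\ref{lem:fool}(1), it suffices to show that the words
$u\$\cdot(u^R\$)^\omega$, for $u\in A^*\setminus C$, form a fooling set for
$\lim M_C$. They clearly belong to $\lim M_C$. Cut the words for $u$ and for
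$v\ne u$, and give the first the tail of the second. The result begins with $u\$$,
so each of its prefixes in $M_C$ ends with $\$u^R\$$. But it ends with
$(v^R\$)^\omega$, so $\$u^R\$$ occurs in it only finitely often. Hence it is not in
$\lim M_C$.
\end{proof}

For $C=\emptyset$, items~(1) and~(3) show that $M_\emptyset$ is in CFL but not in
HD-CFL. With Lemmata~\ref{lem:incl}, \ref{lem:Ehd}, and~\ref{lem:Edet}, this proves
Theorem~\ref{thm:expr}.

\section{Succinctness}\label{sec:succ}

We turn to the second theorem of Guha et al., which we state with explicit bounds.
The witnesses are regular, so all three models recognise them.

\begin{thm}\label{thm:succ}
For every $n\ge1$, there are regular languages $K_n$ and $L_n$ over
$\Sigma=\{a,b,\$\}$ with the following properties.
\begin{enumerate}
\item $K_n$ has an HD-PDA of size $n+5$, but every DPDA for it has size at least
$2^{(n-1)/2}$.
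\item $L_n$ has a PDA of size $n+O(1)$, but every HD-PDA for it has size at least
$2^{2^{n-1}}$.
\end{enumerate}
\end{thm}

We prove the two items in turn. For the first, let $K_n$ consist of the words that
do not have period $n+1$, that is,
\[
K_n=\bigcup_{c,d\in\Sigma,\ c\ne d}\Sigma^*\,c\,\Sigma^n\,d\,\Sigma^* .
\]

\begin{lem}\label{lem:Khd}
$K_n$ is recognised by an HD-PDA of size $n+5$.
\end{lem}

\begin{proof}
The stack alphabet is $\Sigma$ and the states are $p_0,\dots,p_n$ and an accepting
sink $f$. In the initial state $p_0$, the automaton pushes each letter it reads. For
$i<n$, an $\epsilon$-transition from $p_i$ to $p_{i+1}$ pops one symbol. In $p_n$,
with a letter $c$ on top of the stack, reading a letter $d\ne c$ leads to $f$. Every
accepted word is in $K_n$. The resolver stays in $p_0$ until the next letter would
complete a prefix in $K_n$. It then pops $n$ symbols and reads that letter, reaching
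$f$.
\end{proof}

\begin{lem}\label{lem:Kdet}
Every DPDA for $K_n$ has size at least $2^{(n-1)/2}$.
\end{lem}

\begin{proof}
The set $\Sigma^\omega\setminus\lim K_n$ consists of the infinite words with period
$n+1$. The $2^n$ words $u\$\cdot(u\$)^\omega$ with $u\in\{a,b\}^n$ form a fooling
set for it. Indeed, a swapped word begins with $u\$$ and contains $\$v\$$ for some
$v\ne u$, so it does not have this period. By Lemma~\ref{lem:fool}(2), the size $s$
of the DPDA satisfies $s^2\ge2^n-1\ge2^{n-1}$.
\end{proof}

For the second item, take $A=\{a,b\}$ and $L_n=M_{C_n}$, where
$C_n=\{u\in A^*\mid |u|>2^n\}$. This language is regular by
Lemma~\ref{lem:mirror}(2).

\begin{lem}\label{lem:L}
$L_n$ is recognised by a PDA of size $n+O(1)$, and every HD-PDA for $L_n$ has size
at least $2^{2^{n-1}}$.
\end{lem}

\begin{proof}
A PDA with three states and stack symbols $X_0,\dots,X_n$ recognises $C_n$. It first
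pushes $X_n$. It then replaces a top symbol $X_{i+1}$ by $X_iX_i$ without reading,
and pops a top symbol $X_0$ while reading a letter. The stack is back at $\bot$
after exactly $2^n$ letters, and one more letter leads to an accepting sink. Now
Lemma~\ref{lem:mirror}(1) gives the upper bound. By Lemma~\ref{lem:mirror}(3), the
size $s$ of an HD-PDA for $L_n$ satisfies
$s^2\ge|A^*\setminus C_n|\ge2^{2^n}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:succ}.

A different choice of $C$ gives a much larger gap. We use the following classical
fact on invalid computations~\cite{Har67}, \cite[Section~8.6]{HU79}. From a
deterministic Turing machine $T$, one can compute an alphabet $A$ and a PDA for a
language $C\subseteq A^*$ such that $A^*\setminus C$ consists of the encodings of
the accepting computations of $T$, one for each accepted input.

\begin{cor}\label{cor:noncomp}
There is no computable function $g$ such that every PDA of size $s$ with a regular
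language has an equivalent HD-PDA of size at most $g(s)$.
\end{cor}

\begin{proof}
Suppose that $g$ exists. Given a deterministic Turing machine $N$, let $T$ be a
machine with unary input that accepts $1^t$ if and only if $N$ makes at least $t$
moves on the blank tape. Compute a PDA for the corresponding language $C$, and from
it a PDA for $M_C$, of size $s$ say. If $N$ halts after $t$ moves, then
$|A^*\setminus C|=t+1$. By Lemma~\ref{lem:mirror}, the language $M_C$ is then
regular and $t+1\le g(s)^2$. So running $N$ for $g(s)^2$ moves decides the halting
problem, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have derived the strict hierarchy of DPDA, HD-PDA, and PDA, together with both
succinctness gaps, from a single lemma about swapping the tails of runs. The lemma
applies to $\lim L$ for an HD-PDA, and to the complement of $\lim L$ for a DPDA.
The second use is what separates the two models. We have also shown that the gap
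between PDA and HD-PDA is noncomputable.

Two related questions from~\cite{GJLZ24} are not settled by our argument.
\begin{itemize}
\item Is the gap between HD-PDA and DPDA noncomputable as well? Our lower bound for
it is exponential.
\item Can one decide whether the language of a given HD-PDA is in DCFL?
\end{itemize}

\end{document}
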